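# Canonical systems for the Riemann xi-function: An integral equation approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki constructed an explicit canonical system for the function $\xi(\frac12+\omega-iz)$ when $\omega>1$. He asked whether the construction extends to all $\omega>0$, and conjectured the limit of its solution at infinity. We answer both questions. The system is obtained for every $\omega>0$, with no hypothesis on the zeros of $\xi$, from a pair of integral equations with weakly singular kernels. Its Hamiltonian is locally integrable away from a discrete set of singular points. Counted with multiplicity, these points are as numerous as the poles of $\xi(s-\omega)/\xi(s+\omega)$ in $\operatorname{Re}s>\frac12$. The conjectured limit holds whenever $\xi$ has no zeros in $\operatorname{Re}s\ge\frac12+\omega$, and in particular for all $\omega\ge\frac12$.

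## 1. Introduction

This paper is concerned with the entire functions

$$E(z)=\xi(\tfrac12+\omega-iz),\qquad \omega>0, \tag{1.1}$$

where $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$. The Riemann hypothesis (RH) holds if and only if all of them satisfy the Hermite–Biehler inequality $|E(z)|>|E(\bar z)|$ in the upper half-plane $\mathbb C_+$; see [8, 12]. By de Branges' theory [3], a function with this property is generated by a canonical system of differential equations. Lagarias [8, 9] proposed studying the zeros of $\xi$ through such systems. For this purpose the system must be found explicitly and without assuming RH.

Suzuki [12], building on a method of Burnol [4], found it for $\omega>1$. The Hamiltonian is expressed through Fredholm determinants of a Hankel operator whose kernel behaves like $(x-\log n)^{\omega-1}$ to the right of each point $\log n$. This kernel is continuous only for $\omega>1$, and locally square integrable only for $\omega>\frac12$. In the range $\omega<\frac12$, which is the one relevant to RH, the determinants are not defined.

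Two problems are stated in [12]; see the abstract there and the discussion after Theorem 2.3.

1. Extend the construction to all $\omega>0$, and so obtain a criterion for RH in terms of the Hamiltonians.
2. Prove that the solution of the system tends to $(\xi(\frac12+\omega),0)$ at infinity. This was left open even for $\omega>1$.

In [13] the first difficulty is circumvented by replacing $E$ with a power $E^\nu$, $\nu\omega>1$. This restores continuity of the kernel but changes the system. The framework of [15] admits rough kernels, but takes the regularity of certain solutions and their nonvanishing on the diagonal as hypotheses, and it does not treat the limit in the second problem. The recent papers [16, 17] concern a different function, Lagarias' $\xi+\xi'$.

We solve both problems for (1.1) itself. The Hamiltonian is defined through the diagonal values of the solutions of two integral equations, which remain well behaved for any locally integrable kernel. We also determine what happens when RH fails: the Hamiltonian acquires isolated singularities, and these count the zeros to the right of the line $\operatorname{Re}s=\frac12+\omega$. No new zero-free region is claimed.

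The results are stated in Section 2. Section 3 collects the facts about integral equations that we need, and the proofs occupy Sections 4–6.

## 2. The main results

### 2.1. Background

Fix $\omega>0$. The function $E$ has order one, and satisfies $\overline{E(\bar z)}=E(-z)$ and $E(0)>0$. Put

$$\Theta(z)=\frac{E(-z)}{E(z)}=\frac{\xi(\frac12-\omega-iz)}{\xi(\frac12+\omega-iz)} .$$

Define $k(x)=0$ for $x\le0$, and for $x>0$

$$k(x)=e^{-x/2}\sum_{n<e^x}n^\omega\prod_{p\mid n}(1-p^{-2\omega})\;g(ne^{-x}),$$

where

$$g(y)=\frac{2\pi^\omega}{\Gamma(\omega)}\Big(y^{2-\omega}(1-y^2)^{\omega-1}-\omega y^{\omega-1}\int_{y^2}^1u^{1/2-\omega}(1-u)^{\omega-1}du\Big).$$

Proposition 2.1 of [12], written in logarithmic coordinates, states that

$$\Theta(z)=\int_0^\infty k(x)e^{izx}dx,\qquad \operatorname{Im}z>\tfrac12+\omega, \tag{2.1}$$

and that the integral converges absolutely. Since $g(y)=O((1-y)^{\omega-1})$ as $y\uparrow1$, the kernel $k$ belongs to $L^r_{\rm loc}$ whenever $r(1-\omega)<1$.

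For $t\ge0$, let $K_t$ be the compact self-adjoint operator

$$K_tf(x)=\int_{-t}^tk(x+y)f(y)\,dy\quad\text{on }L^2(-t,t).$$

For $\omega>1$, Theorem 2.3 of [12], with $a=e^t$, says the following. The operators $1\pm K_t$ are invertible. With $m(t)=\det(1+K_t)/\det(1-K_t)$, the canonical system

$$-\frac{\partial}{\partial t}\begin{pmatrix}A\\B\end{pmatrix}=z\begin{pmatrix}0&-1\\1&0\end{pmatrix}H(t)\begin{pmatrix}A\\B\end{pmatrix},\qquad H(t)=\begin{pmatrix}m(t)^{-2}&0\\0&m(t)^2\end{pmatrix}, \tag{2.2}$$

has an explicit solution with

$$A(0,z)=\tfrac12\big(E(z)+E(-z)\big),\qquad B(0,z)=\tfrac i2\big(E(z)-E(-z)\big). \tag{2.3}$$

### 2.2. The system for an arbitrary shift

Let

$$d(t)=\dim\ker(1-K_t^2),\qquad S_\omega=\{t>0:d(t)>0\}.$$

Points of $S_\omega$ are called *singular*, and all other $t\ge0$ *regular*. For odd $j$, define

$$\tau_j(t)=\int_{[-t,t]^j}k(x_1+x_2)k(x_2+x_3)\cdots k(x_j+x_1)\,dx. \tag{2.4}$$

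We write $\det_q$ for the regularized determinant on the Schatten class $\mathfrak S_q$ [11, Chapter 9].

**Theorem 2.1.** *Let $\omega>0$. The set $S_\omega$ has finitely many points in each bounded interval. For regular $t$ and $z\in\mathbb C$, the equations*

$$u_\pm(x)\pm\int_{-t}^tk(x+y)u_\pm(y)\,dy=e^{izx},\qquad |x|\le t, \tag{2.5}$$

*have unique continuous solutions. Put $p_\pm(t,z)=u_\pm(t)$ and $m(t)=p_-(t,0)$.*

*(i) The function $m$ is real and locally absolutely continuous on the regular set. It satisfies $m(0)=1$ and $m(t)p_+(t,0)=1$, so it does not vanish.*

*(ii) For any integer $q\ge2$ with $q\omega>1$, the operator $K_t$ belongs to $\mathfrak S_q$, the integrals (2.4) converge absolutely, and*

$$m(t)=\frac{\det_q(1+K_t)}{\det_q(1-K_t)}\exp\Big(2\sum_{j<q,\ j\text{ odd}}\frac{\tau_j(t)}j\Big). \tag{2.6}$$

*(iii) The functions*

$$\begin{aligned}A(t,z)&=\frac{m(t)}2\big(E(z)p_+(t,z)+E(-z)p_+(t,-z)\big),\\ B(t,z)&=\frac i{2m(t)}\big(E(z)p_-(t,z)-E(-z)p_-(t,-z)\big)\end{aligned} \tag{2.7}$$

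*are real entire functions of $z$ of order at most one, even and odd respectively. They solve (2.2) on every interval of regular points and satisfy (2.3).*

**Remark 2.2.** 1. For $\omega>1$ and $q=2$, the right-hand side of (2.6) is the ratio of the classical Fredholm determinants. So $m$, $A$ and $B$ coincide with the functions of [12].

2. Let $\mu=m'/m$, which is locally integrable on the regular set. By (2.2), the functions $\psi_+=A/m$ and $\psi_-=mB$ satisfy
$$-(\partial_t\mp\mu)(\partial_t\pm\mu)\psi_\pm=z^2\psi_\pm .$$
This is the pair of Schrödinger equations of [12] in factorized form.

3. Recovering a differential equation from the solution with constant right-hand side is Krein's method [6, Chapter IV]. For Dirac operators with integrable potentials see [2], and for indefinite problems see [7]. For continuous Hankel kernels, the determinant ratio was expressed through a single integral equation in [14].

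### 2.3. Singular points and zeros of $\xi$

Let $\kappa_\omega\in\{0,1,\dots,\infty\}$ be the number of poles of $\Theta$ in $\mathbb C_+$, counted with multiplicity. Explicitly,

$$\kappa_\omega=\sum_{\operatorname{Re}\rho>1/2+\omega}\max\big(\operatorname{ord}_\rho\xi-\operatorname{ord}_{\rho-2\omega}\xi,\ 0\big), \tag{2.8}$$

where the sum is over distinct zeros of $\xi$. For all but countably many $\omega$, this is the number of zeros with $\operatorname{Re}\rho>\frac12+\omega$.

**Theorem 2.3.** *Let $\omega>0$.*

*(i) $\displaystyle\sum_{t\in S_\omega}d(t)=\kappa_\omega$.*

*(ii) The Hamiltonian $H$ is not integrable on any left neighbourhood of a point of $S_\omega$.*

In particular, $S_\omega$ is empty for $\omega\ge\frac12$.

**Corollary 2.4.** *The following statements are equivalent:*

*(a) RH holds;*

*(b) $H$ is locally integrable on $[0,\infty)$ for every $\omega>0$;*

*(c) $H$ is locally integrable on $[0,\infty)$ for all $\omega$ in some sequence tending to zero.*

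**Remark 2.5.** 1. It was anticipated in [12] that RH would appear as positive semidefiniteness of the Hamiltonians. In fact $H(t)$ is positive definite at every regular point, whether or not RH is true. The property that detects RH is local integrability.

2. The criterion of [13, Theorem 2.4], for the powers $E^\nu$, includes a limit condition at $t=\infty$. No such condition is needed in Corollary 2.4.

3. The link between singular values exceeding one and poles is in the spirit of Adamyan, Arov and Krein [1]. We give a direct proof for our setting.

### 2.4. The limit at infinity

**Theorem 2.6.** *Suppose that $\xi(s)\ne0$ for $\operatorname{Re}s\ge\frac12+\omega$. Then $A(t,\cdot)-iB(t,\cdot)$ satisfies the Hermite–Biehler inequality for every $t\ge0$, and*

$$\lim_{t\to\infty}\big(A(t,z),B(t,z)\big)=\big(\xi(\tfrac12+\omega),0\big) \tag{2.9}$$

*locally uniformly in $z\in\mathbb C$. Moreover, for every $n\ge1$,*

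$$\frac{\xi^{(n)}(\frac12+\omega)}{n!\,\xi(\frac12+\omega)}=\int_{0<t_1<\dots<t_n}m(t_n)^{-2}\,m(t_{n-1})^{2}\,m(t_{n-2})^{-2}\cdots\,dt_1\cdots dt_n, \tag{2.10}$$

*where the exponents alternate.*

**Remark 2.7.** 1. The hypothesis holds for all $\omega\ge\frac12$, and under RH for all $\omega>0$. The zero-free half-plane announced in [10] gives it for $\omega>\frac38$. We do not use that result.

2. De Branges [3, Theorem 41] constructs solutions with a prescribed normalization at a singular endpoint, for suitable Hamiltonians. The content of (2.9) is that the solution determined by $\xi$ has this normalization, with no additional entire factor.

## 3. Notation and auxiliary results

### 3.1. Hankel operators with integrable kernels

In Sections 3.1–3.3, $k$ is any real locally integrable function vanishing on $(-\infty,0)$. We write

$$e_z(x)=e^{izx},\qquad \hat f(z)=\int f(x)e^{izx}dx,$$

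and, for compactly supported $f$,

$$Kf(x)=\int k(x+y)f(y)\,dy.$$

Let $P_t$ be multiplication by the indicator of $(-\infty,t)$. Because of the support of $k$, the operator $P_tKP_t$ is the direct sum of $K_t$ and zero, and we identify the two.

Fix $T>0$, and let $\|k\|_r$ denote the norm of $k$ in $L^r(0,2T)$. For $0\le t\le T$, consider also the operator

$$\mathcal K_tf(x)=\int_{-T}^tk(x+y)f(y)\,dy\quad\text{on }C[-T,T].$$

Both $K_t$ and $\mathcal K_t$ depend linearly on $k$ and have norm at most $\|k\|_1$. Approximating $k$ by smooth functions shows that both are compact and norm continuous in $t$. The Hilbert–Schmidt norm of $K_t$ is at most $\sqrt{2T}\,\|k\|_2$, so interpolation gives

$$\|K_t\|_{\mathfrak S_q}\le C\|k\|_{q/(q-1)},\qquad q\ge2. \tag{3.1}$$

Let $t$ be regular and suppose that $\mathcal K_tf=\pm f$. Then $f=0$ on $[-T,-t]$, and regularity gives $f=0$ on $[-t,t]$. Hence $f=0$. By the Fredholm alternative,

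$$R_\pm=(1\pm\mathcal K_t)^{-1}$$

exist. The restrictions of $R_\pm e_z$ to $[-t,t]$ are the unique solutions of (2.5).

We will repeatedly use the following consequence of the norm bounds.

**(A)** Let $I\subset[0,T)$ be a compact interval of regular points, and let $\|k_n-k\|_1\to0$. Then, for large $n$, every point of $I$ is regular for $k_n$. The corresponding operators $R_\pm$ converge in norm, uniformly on $I$.

Finally, for odd $j$ the linear map $x\mapsto(x_1+x_2,\dots,x_j+x_1)$ has determinant $2$. Therefore the integrand in (2.4) has norm at most $\frac12\|k\|_1^j$ in $L^1([-T,T]^j)$. It follows that $\tau_j$ depends continuously on $k\in L^1(0,2T)$. It also follows that $\tau_j$ is absolutely continuous in $t$, with total variation on $[0,T]$ at most $\frac12\|k\|_1^j$.

### 3.2. Diagonal values of the solutions

The next lemma is the Hankel version of Krein's differentiation formulas [6]. The counterpart of (iii) for weakly singular Wiener–Hopf equations is Lemma 3.2 of [5].

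**Lemma 3.1.** *Let $k\in C_c^\infty(0,\infty)$. Put $r_\pm=R_\pm k(\cdot+t)$ and $\mu(t)=r_+(t)+r_-(t)$. At every regular $t<T$:*

*(i) $\partial_tp_\pm=izp_\mp\mp\mu p_\pm$;*

*(ii) $p_-(t,0)=1/p_+(t,0)=\det(1+K_t)/\det(1-K_t)$;*

*(iii) for every $\varphi\in C[-T,T]$,*

$$\frac d{dt}\int_{-T}^t(R_\pm\varphi)(x)\,\overline{\varphi(x)}\,dx=|(R_\pm\varphi)(t)|^2. \tag{3.2}$$

*Proof.* Let $u=R_\pm\varphi$. Differentiating $u\pm\mathcal K_tu=\varphi$ with respect to $t$ gives

$$\partial_tu=\mp u(t)\,r_\pm. \tag{3.3}$$

(i) For $f\in C^1[-T,T]$, integration by parts gives
$$(\mathcal K_tf)'=f(t)k(\cdot+t)-\mathcal K_tf'.$$
The boundary term at $-T$ vanishes because $k(x-T)=0$. Thus $u_\pm=R_\pm e_z$ satisfy
$$(1\mp\mathcal K_t)u_\pm'=ize_z\mp u_\pm(t)k(\cdot+t),$$
that is,
$$u_\pm'=izu_\mp\mp u_\pm(t)\,r_\mp .$$
Add this to (3.3) and evaluate at $x=t$.

(ii) The classical formula for the dependence of a Fredholm determinant on an endpoint reads
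$$\frac d{dt}\log\det(1\pm K_t)=\pm r_\pm(t).$$
If all of $[0,t]$ is regular, this and (i) with $z=0$ prove the claim, since all three quantities equal $1$ at $t=0$. In particular, the claim holds for the kernel $\lambda k$ when $\lambda$ is real and small. For fixed $t$, all three quantities are meromorphic functions of $\lambda\in\mathbb C$. They therefore agree at $\lambda=1$ whenever $t$ is regular.

(iii) Since the kernel is real and symmetric,
$$\int_{-T}^tr_\pm\bar\varphi\,dx=\int_{-T}^tk(x+t)\overline{u(x)}\,dx=\overline{\mathcal K_tu(t)}.$$
By (3.3), the left-hand side of (3.2) is $u(t)\,\overline{(\varphi\mp\mathcal K_tu)(t)}=|u(t)|^2$. ∎

By (A), the integrated form of (3.2) passes to the limit. Hence **(3.2) holds on the regular set for every locally integrable $k$.**

### 3.3. Eigenvalues of modulus one

For $\varepsilon=\pm1$, let $\lambda_j^\varepsilon(t)$ be the $j$th largest positive eigenvalue of $\varepsilon K_t$, counted with multiplicity. Set it equal to zero if there is no such eigenvalue. By norm continuity and the min–max principle, these functions are continuous and nondecreasing, and they vanish at $t=0$.

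**Lemma 3.2.** *Each function $\lambda_j^\varepsilon$ takes the value $1$ at most once. Consequently, each bounded interval contains finitely many singular points. The number $N(t)$ of eigenvalues of $K_t$ outside $[-1,1]$ is given by*

$$N(t)=\sum_{s<t}d(s). \tag{3.4}$$

*Proof.* Suppose that $\lambda_j^\varepsilon(t_1)=\lambda_j^\varepsilon(t_2)=1$ with $t_1<t_2$. At most $j-1$ eigenvalues of $\varepsilon K_{t_2}$ exceed $1$. So the span of the first $j$ eigenvectors of $\varepsilon K_{t_1}$ contains some $f\ne0$ orthogonal to all the corresponding eigenvectors of $\varepsilon K_{t_2}$. Since $\langle\varepsilon K_{t_2}f,f\rangle\ge\|f\|^2$, this forces $\varepsilon K_{t_2}f=f$. Thus $f$ is supported in $[-t_1,t_1]$, while $Kf=\varepsilon f$ on $(-\infty,t_2)$.

Put $t'=(t_1+t_2)/2$ and $f_h=f(\cdot-h)$. For $|h|<t_2-t'$, the function $f_h$ is supported in $(-t',t')$, and
$$Kf_h(x)=(Kf)(x+h)=\varepsilon f_{-h}(x),\qquad x<t'.$$
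Hence all the functions $f_h+f_{-h}$ are eigenvectors of $K_{t'}$ with eigenvalue $\varepsilon$. Their Fourier transforms $2\cos(hz)\hat f(z)$ span an infinite-dimensional space. This contradicts compactness.

The remaining assertions follow, because for each $T$ only finitely many of the numbers $\lambda_j^\varepsilon(T)$ are at least $1$. ∎

**Lemma 3.3.** *If $t$ is singular, there are $\varepsilon=\pm1$ and $f$ such that $K_tf=\varepsilon f$ and $\int_{-t}^tf\,dx\ne0$.*

*Proof.* Let $Vf(x)=\int_x^tf(y)\,dy$ on $L^2(-t,t)$, and let $k_1(x)=\int_0^xk(y)\,dy$. By Fubini's theorem,
$$K_tVf(x)=\int_{-t}^tk_1(x+y)f(y)\,dy=\int_{-t}^xK_tf(y)\,dy .$$
Therefore
$$K_tVf+VK_tf=\int_{-t}^tK_tf(y)\,dy .$$
If the lemma were false, $V$ would map $\ker(K_t-\varepsilon)$ into $\ker(K_t+\varepsilon)$ for both signs. It would then preserve the nonzero finite-dimensional space $\ker(1-K_t^2)$. This is impossible, because $V$ has no eigenvalues. ∎

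### 3.4. Factorization of $\Theta$

We return to the kernel of Section 2.1.

**Lemma 3.4.** *We have $\Theta=\Theta_1/\Theta_2$, where $\Theta_1$ and $\Theta_2$ are Blaschke products in $\mathbb C_+$ with no common zeros, and $\Theta_2$ has degree $\kappa_\omega$.*

*Proof.* The zeros of $E$ are $z_\rho=i(\rho-\frac12-\omega)$, where $\rho$ runs over the zeros of $\xi$. They are symmetric under $z\mapsto-\bar z$. The Hadamard product of $\xi$, with conjugate zeros paired, gives $E(z)=E(0)\prod_\rho(1-z/z_\rho)$. Hence
$$\Theta(z)=\prod_\rho\frac{1-z/\bar z_\rho}{1-z/z_\rho}.$$
The numbers $\operatorname{Im}z_\rho$ are bounded and $\sum|z_\rho|^{-2}<\infty$, so the Blaschke condition holds. Each factor is a Blaschke factor, the constant $1$, or the reciprocal of a Blaschke factor, according as $\operatorname{Im}z_\rho$ is negative, zero or positive. It remains to cancel common factors. ∎

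## 4. Proof of Theorem 2.1

Discreteness of $S_\omega$ is part of Lemma 3.2, and solvability of (2.5) was shown in Section 3.1.

Fix a compact interval $I\subset[0,T)$ of regular points and an integer $q\ge2$ with $q\omega>1$. Then $k\in L^{q/(q-1)}(0,2T)$, and we choose $k_n\in C_c^\infty(0,\infty)$ converging to $k$ in this space. Objects associated with $k_n$ carry the index $n$. By (A), $p_{\pm,n}(t,z)\to p_\pm(t,z)$ uniformly in $t\in I$.

### 4.1. Proof of (i)

Passing to the limit in Lemma 3.1(ii) gives $p_+(t,0)p_-(t,0)=1$. Both factors are real and continuous on $I$. At $t=0$, equation (2.5) gives $p_\pm(0,z)=1$. It remains to prove absolute continuity.

Write $k=k^0+\tilde k$, where $k^0\in C_c^\infty(0,\infty)$ and $\|\tilde k\|_1<\frac12$. Put $\tilde k_n=k_n-k^0$, and mark the objects associated with $\tilde k$ and $\tilde k_n$ by a tilde. For large $n$ we have $\|\tilde k_n\|_1<\frac12$, so all points of $[0,T]$ are regular for these kernels. Expand the logarithms of the determinants in Lemma 3.1(ii) and let $n\to\infty$. This gives
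$$\log\tilde m(t)=2\sum_{j\text{ odd}}\frac{\tilde\tau_j(t)}j .$$
The terms are absolutely continuous and their total variations are summable. Hence $\log\tilde m$ is absolutely continuous.

Next, $r_{\pm,n}(t)$ is the value at $(t,t)$ of the kernel of the integral operator $R_{\pm,n}\mathcal K_{t,n}$. The resolvent identity gives
$$R_{\pm,n}\mathcal K_{t,n}-\tilde R_{\pm,n}\tilde{\mathcal K}_{t,n}=R_{\pm,n}\,\mathcal K^0_t\,\tilde R_{\pm,n}.$$
On $[-T,t]^2$, the kernel of the right-hand side is obtained from $k^0(x+y)$ by applying $R_{\pm,n}$ in $x$ and, by symmetry, $\tilde R_{\pm,n}$ in $y$. It is therefore bounded by $\|R_{\pm,n}\|\,\|\tilde R_{\pm,n}\|\,\|k^0\|_\infty$. By (A), $|\mu_n-\tilde\mu_n|\le C$ on $I$, uniformly for large $n$.

Lemma 3.1(i) with $z=0$ shows that $\mu_n=m_n'/m_n$, and likewise for $\tilde\mu_n$. Letting $n\to\infty$, we conclude that $\log|m|-\log\tilde m$ is Lipschitz on $I$. Thus $m$ is absolutely continuous on $I$.

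### 4.2. Proof of (ii)

For the smooth kernel $k_n$, the operator $K_{t,n}$ is of trace class and $\tau_{j,n}=\operatorname{tr}K_{t,n}^j$. So (2.6) for $k_n$ is a restatement of Lemma 3.1(ii), in which the traces of even powers cancel.

By (3.1), $K_{t,n}\to K_t$ in $\mathfrak S_q$. The determinant $\det_q(1+\cdot)$ is continuous on $\mathfrak S_q$, and it is nonzero at invertible operators [11, Theorem 9.2]. Also $\tau_{j,n}\to\tau_j$ for odd $j$, by Section 3.1. Letting $n\to\infty$ proves (2.6).

### 4.3. Proof of (iii)

Put $\alpha=mp_+$ and $\beta=p_-/m$. For the kernels $k_n$, Lemma 3.1(i) and $m_n'=\mu_nm_n$ give

$$\partial_t\alpha=izm^2\beta,\qquad \partial_t\beta=izm^{-2}\alpha. \tag{4.1}$$

The function $\mu$ no longer appears, so the integrated form of (4.1) passes to the limit.

Both $(\alpha(t,z),\beta(t,z))$ and $(\alpha(t,-z),-\beta(t,-z))$ solve (4.1). By (2.7), $(A,-iB)$ is their linear combination with coefficients $\frac12E(z)$ and $\frac12E(-z)$. Hence

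$$\partial_tA=zm^2B,\qquad \partial_tB=-zm^{-2}A, \tag{4.2}$$

which is (2.2). The initial condition (2.3) follows from $p_\pm(0,z)=1$.

The functions $p_\pm(t,\cdot)$ are entire and of exponential type, and they satisfy $\overline{p_\pm(t,\bar z)}=p_\pm(t,-z)$. The remaining assertions now follow from (2.7). ∎

## 5. Proofs of Theorem 2.3 and Corollary 2.4

### 5.1. Proof of Theorem 2.3(i)

By (3.4), we must show that $\sup_tN(t)=\kappa_\omega$. For $f\in L^2(-t,t)$, the function $Kf$ is supported in $[-t,\infty)$. By (2.1),

$$\widehat{Kf}(z)=\Theta(z)\hat f(-z),\qquad \operatorname{Im}z>\tfrac12+\omega. \tag{5.1}$$

*The upper bound.* We may assume that $\kappa_\omega<\infty$. Suppose that $\hat f(-z)$ vanishes at the zeros of $\Theta_2$, with their multiplicities. This imposes $\kappa_\omega$ linear conditions on $f$. By Lemma 3.4, the function $e^{izt}\Theta(z)\hat f(-z)$ then belongs to the Hardy space $H^2(\mathbb C_+)$, and it has the same norm as $e^{izt}\hat f(-z)$. The Paley–Wiener theorem and (5.1) give

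$$\|Kf\|_{L^2(\mathbb R)}=\|f\|. \tag{5.2}$$

Thus $\|K_tf\|\le\|f\|$ on a subspace of codimension at most $\kappa_\omega$, and so $N(t)\le\kappa_\omega$.

*The lower bound.* Let $n\le\kappa_\omega$ be a positive integer, and select $n$ poles of $\Theta$ in $\mathbb C_+$, counted with multiplicity. Vanishing of $\hat f(-z)$ at these points amounts to $n$ independent linear conditions on $f\in L^2(-1,1)$. Choose an $n$-dimensional subspace $G\subset L^2(-1,1)$ in which only $f=0$ satisfies all of them.

Suppose that $N(t)<n$ for every $t$. Then, for each $t>1$, some unit vector $f_t\in G$ is orthogonal to the eigenvectors of $K_t$ with eigenvalues outside $[-1,1]$. Therefore $\|Kf_t\|_{L^2(-\infty,t)}\le1$. Along a sequence $t\to\infty$, the vectors $f_t$ converge to a unit vector $f\in G$, and $\|Kf\|_{L^2(\mathbb R)}\le1$.

Since $Kf$ is supported in $[-1,\infty)$, its Fourier transform is analytic in $\mathbb C_+$. By (5.1), $\hat f(-z)$ then vanishes at every pole of $\Theta$ in $\mathbb C_+$, with multiplicity. This contradicts the choice of $G$. ∎

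### 5.2. Proof of Theorem 2.3(ii)

Let $t_0\in S_\omega$ and $T>t_0$. Take $\varepsilon$ and $f$ from Lemma 3.3. Let $\chi_t$ be the indicator of $(-T,t)$, and put
$$Q(t)=\big\langle(1-\varepsilon K_t)^{-1}\chi_t,\chi_t\big\rangle .$$
By (3.2) with $\varphi=1$ and Theorem 2.1(i), we have $Q'(t)=m(t)^{2\varepsilon}$ at regular points. It suffices to show that $Q(t)\to\infty$ as $t\uparrow t_0$.

Choose a closed interval centred at $1$ that contains no other point of the spectrum of $\varepsilon K_{t_0}$. Let $\Pi_t$ be the spectral projection of $\varepsilon K_t$ for this interval. It is norm continuous near $t_0$, and $\Pi_{t_0}\chi_{t_0}\ne0$ by the choice of $f$.

By Lemma 3.2, the eigenvalues in this interval are strictly below $1$ when $t<t_0$ is close to $t_0$, and they tend to $1$ as $t\uparrow t_0$. Their contribution to $Q(t)$ therefore tends to $+\infty$. The contribution of the rest of the spectrum stays bounded. ∎

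### 5.3. Proof of Corollary 2.4

By Theorems 2.1 and 2.3, $H$ is locally integrable on $[0,\infty)$ if and only if $\kappa_\omega=0$. Thus (a) implies (b), and (b) implies (c).

If RH fails, $\xi$ has a zero $\rho$ with $\operatorname{Re}\rho>\frac12$. For all sufficiently small $\omega>0$ we have $\operatorname{Re}\rho>\frac12+\omega$ and $\xi(\rho-2\omega)\ne0$. Then $\kappa_\omega>0$ by (2.8), so (c) fails. ∎

## 6. Proof of Theorem 2.6

Under the hypothesis of the theorem, $E$ has no zeros in $\operatorname{Im}z\ge0$. Hence $\kappa_\omega=0$ and every $t\ge0$ is regular.

The proof has three steps. A projection inequality first shows that $A(t,\cdot)$ and $B(t,\cdot)$ have only real zeros. Their behaviour on the imaginary axis then controls them in the whole plane. Finally, we show that the limit of $A$ has no zeros.

### 6.1. The Hermite–Biehler inequality

For $z\in\mathbb C_+$, put
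$$J(t,z)=\operatorname{Im}\big(\overline{A(t,z)}B(t,z)\big)=\tfrac14\big(|A-iB|^2-|A+iB|^2\big).$$
By (4.2),

$$\partial_tJ=-\operatorname{Im}z\,\big(m^{-2}|A|^2+m^2|B|^2\big). \tag{6.1}$$

**Lemma 6.1.** *We have $J(t,z)>0$ for all $t\ge0$ and $z\in\mathbb C_+$.*

*Proof.* Since $\kappa_\omega=0$, equality (5.2) holds for every compactly supported $f\in L^2(\mathbb R)$. So $K$ extends to a self-adjoint isometry of $L^2(\mathbb R)$, and $1\pm K\ge0$.

Fix $T>t$ and put $e=e_z\mathbf 1_{(-T,\infty)}$. Then
$$Ke=\Theta(z)e_{-z}\quad\text{on }(-\infty,T).$$
For large $\operatorname{Im}z$ this follows from (2.1). It extends to all $z\in\mathbb C_+$ because both sides are analytic in $z$ with values in $L^2(-\infty,T)$.

Define
$$\varphi_\pm=(1\pm K)e,\qquad g_\pm=(1\pm K_t)^{-1}P_t\varphi_\pm,\qquad Q_\pm(t)=\langle g_\pm,\varphi_\pm\rangle .$$
The function $g_\pm$ is the projection of $e$ on $L^2(-\infty,t)$ with respect to the nonnegative form of $1\pm K$. Accordingly,
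$$0\le\big\langle(1\pm K)(e-g_\pm),e-g_\pm\big\rangle=\big\langle(1\pm K)e,e\big\rangle-Q_\pm(t).$$
Adding the two inequalities gives
$$Q_+(t)+Q_-(t)\le2\|e\|^2=2\|P_0e\|^2+\frac1{\operatorname{Im}z}.$$
On the other hand, $K_0=0$, so
$$Q_+(0)+Q_-(0)=2\|P_0e\|^2+2\|P_0Ke\|^2=2\|P_0e\|^2+\frac{|\Theta(z)|^2}{\operatorname{Im}z}.$$

On $(-T,T)$ we have $\varphi_\pm=e_z\pm\Theta(z)e_{-z}$. The half-line $(-\infty,-T)$ contributes to $Q_\pm(t)$ a constant independent of $t$. Hence (3.2) and (2.7) give
$$|E(z)|^2\,(Q_++Q_-)'=4\big(m^{-2}|A|^2+m^2|B|^2\big).$$
Combining the last three displays, we obtain
$$\operatorname{Im}z\int_0^t\big(m^{-2}|A|^2+m^2|B|^2\big)ds\le\tfrac14\big(|E(z)|^2-|E(-z)|^2\big)=J(0,z).$$
By (6.1), $J(t,z)\ge0$ for every $t$.

Since $E(z)\ne0$, the solution $(A,B)$ of (4.2) is nontrivial and so never vanishes. Therefore $J$ is strictly decreasing in $t$, and $J(t,z)>0$. ∎

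This proves the first assertion of the theorem.

### 6.2. Convergence

By Lemma 6.1, the real entire functions $A(t,\cdot)$ and $B(t,\cdot)$ have only real zeros. They have order at most one and are even and odd respectively. Also $A(t,0)=E(0)$ by (2.7). Hadamard's theorem in the variable $z^2$ gives
$$A(t,z)=E(0)\prod_j\Big(1-\frac{z^2}{\lambda_j^2}\Big),\qquad B(t,z)=cz^{2l+1}\prod_j\Big(1-\frac{z^2}{\nu_j^2}\Big),$$
where $c,\lambda_j,\nu_j$ are real, $l\ge0$, and all these parameters depend on $t$.

For $y>0$, put $a(t,y)=A(t,iy)$ and $b(t,y)=-iB(t,iy)$. Then $a\ge E(0)>0$ and $ab=J(t,iy)>0$, so $b>0$. The products show that $a$ and $b$ have nonnegative Taylor coefficients in $y$, and that

$$|A(t,z)|\le a(t,y),\qquad |B(t,z)|\le b(t,y)\qquad\text{for }|z|\le y. \tag{6.2}$$

The system (4.2) becomes
$$\partial_ta=-ym^2b,\qquad \partial_tb=-ym^{-2}a .$$
So $a$ and $b$ decrease in $t$, and

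$$y\int_0^\infty m^{-2}a\,dt\le b(0,y),\qquad y\int_0^\infty m^2b\,dt\le a(0,y). \tag{6.3}$$

Since $a\ge E(0)$, the first inequality shows that
$$L(t)=\int_t^\infty m(s)^{-2}ds<\infty .$$
Because $m^2+m^{-2}\ge2$, it follows that $\int_0^\infty m^2dt=\infty$. The second inequality in (6.3) then forces $b(t,y)\downarrow0$. By (6.2), $B(t,z)\to0$ locally uniformly.

For $|z|\le y$ we have $|\partial_tA(t,z)|\le ym^2b(t,y)$, and this bound is integrable by (6.3). Hence $A(t,\cdot)$ converges locally uniformly to an even entire function $A_\infty$. It satisfies $A_\infty(0)=E(0)$ and $|A_\infty(z)|\le a(0,|z|)$, so it has order at most one. Integrating (4.2) from $t$ to infinity gives

$$B(t,z)=z\int_t^\infty m^{-2}A\,ds,\qquad A(t,z)=A_\infty(z)-z\int_t^\infty m^2B\,ds. \tag{6.4}$$

In particular $b(t,y)\ge yE(0)L(t)$. Together with (6.3), this yields

$$\int_0^\infty m(t)^2L(t)\,dt<\infty. \tag{6.5}$$

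### 6.3. Identification of the limit

Suppose that $A_\infty(z_0)=0$, and put $M(t)=\sup_{s\ge t}|A(s,z_0)|$, which is finite by (6.2). By (6.4),
$$M(t)\le|z_0|^2M(t)\int_t^\infty m(s)^2L(s)\,ds .$$
In view of (6.5), $M(t)=0$ for large $t$. Then $B(t,z_0)=0$ for large $t$ as well, by (6.4). Uniqueness for the linear system (4.2) gives $A(0,z_0)=B(0,z_0)=0$, that is,
$$E(z_0)=E(-z_0)=0.$$
This is impossible, because one of the points $\pm z_0$ lies in the closed upper half-plane.

Thus $A_\infty$ is an even entire function of order at most one with no zeros. It is therefore the constant $E(0)=\xi(\frac12+\omega)$, which proves (2.9).

Finally, write
$$a(t,y)+b(t,y)=\sum_{n\ge0}c_n(t)y^n,$$
where $a$ contributes the even powers and $b$ the odd ones. The coefficients are nonnegative, so (6.4) with $z=iy$ can be integrated term by term. This gives
$$c_0(t)=E(0),\qquad c_n(t)=\int_t^\infty m(s)^{2(-1)^n}c_{n-1}(s)\,ds\quad(n\ge1).$$
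Since $a(0,y)+b(0,y)=E(iy)=\xi(\frac12+\omega+y)$, iterating this recursion proves (2.10). ∎

## References

[1] Adamyan, V. M., Arov, D. Z. and Krein, M. G. (1971). Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur–Takagi problem. *Mat. Sb.* **86** 34–75.

[2] Albeverio, S., Hryniv, R. and Mykytyuk, Ya. (2005). Inverse spectral problems for Dirac operators with summable potentials. *Russ. J. Math. Phys.* **12** 406–423.

[3] de Branges, L. (1968). *Hilbert Spaces of Entire Functions*. Prentice-Hall, Englewood Cliffs, NJ.

[4] Burnol, J.-F. (2011). Scattering, determinants, hyperfunctions in relation to $\Gamma(1-s)/\Gamma(s)$. *Rejecta Mathematica* **2** 59–118.

[5] Cai, C., Chigansky, P. and Kleptsyna, M. (2016). Mixed Gaussian processes: A filtering approach. *Ann. Probab.* **44** 3032–3075.

[6] Gohberg, I. C. and Krein, M. G. (1970). *Theory and Applications of Volterra Operators in Hilbert Space*. Amer. Math. Soc., Providence, RI.

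[7] Krein, M. G. and Langer, H. (1985). On some continuation problems which are closely related to the theory of operators in spaces $\Pi_\kappa$. IV. *J. Operator Theory* **13** 299–417.

[8] Lagarias, J. C. (2005). Zero spacing distributions for differenced $L$-functions. *Acta Arith.* **120** 159–184.

[9] Lagarias, J. C. (2006). Hilbert spaces of entire functions and Dirichlet $L$-functions. In *Frontiers in Number Theory, Physics, and Geometry I*. Springer, Berlin.

[10] OpenAI (2026). The quasi-Riemann hypothesis: A zero-free half-plane $\operatorname{Re}s>7/8$. Preprint, github.com/openai/math.

[11] Simon, B. (2005). *Trace Ideals and Their Applications*, 2nd ed. Amer. Math. Soc., Providence, RI.

[12] Suzuki, M. (2012). A canonical system of differential equations arising from the Riemann zeta-function. arXiv:1204.1827.

[13] Suzuki, M. (2016). Hamiltonians arising from $L$-functions in the Selberg class. arXiv:1606.05726.

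[14] Suzuki, M. (2019). Integral operators arising from the Riemann zeta function. arXiv:1907.07302.

[15] Suzuki, M. (2020). Chains of reproducing kernel Hilbert spaces generated by unimodular functions. arXiv:2012.11121.

[16] Suzuki, M. (2026). The local Weil explicit formula and related structures. arXiv:2611.33001.

[17] *The source of the Riemann xi-function* (2026). Preprint, arXiv:2612.17242.
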